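\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\|#1\|_{op}}
\newcommand{\dpr}{d_{prior}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of Posterior Normality in Curved Exponential Families under Increasing Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the main theorem of Belloni and Chernozhukov (2014), which says that the posterior in a curved exponential family of increasing dimension is asymptotically normal in total variation. The proof consists of one pointwise bound on the unnormalized posterior and one elementary integral. The printed statement needs a correction: its proof uses two inequalities that are not among its hypotheses, and Gaussian examples show that the theorem is false if either is omitted. With these inequalities made explicit we prove the full conclusion, and three of the original conditions become unnecessary. The theorem for ordinary exponential families is a special case and needs no correction.
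\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this note is to give an elementary proof that the posterior in a curved exponential family is approximately normal when the dimension grows with the sample size. Such a family arises when the natural parameter $\theta\in\RR^d$ of an exponential family is confined to the image of a map $\eta\mapsto\theta(\eta)$, $\eta\in\RR^{d_1}$. Moment restrictions and systems of regression equations give examples. The map may be nonlinear or even discontinuous, so the log-likelihood need not be concave or smooth in $\eta$.

For ordinary exponential families of increasing dimension, \citet{Portnoy} studied maximum likelihood and \citet{Ghosal} proved posterior normality. The extension to curved families is Theorem 4 of \citet{BC}, henceforth BC;\footnote{We refer to the arXiv text and count its theorems consecutively, so that Theorem 4 is the last theorem of its Section 3.} see also \citet{BC09}. BC first treat the ordinary family, through a chain of lemmas resting on a concentration inequality for logconcave densities of \citet{LV}. They then estimate two tail regions of the curved posterior by different methods, bound its normalizing constant from below, and return to the first proof for the central region. Later work gives general results for twice differentiable log-likelihoods \citep{Spokoiny}, a better dependence on the dimension for ordinary families by means of a log-Sobolev inequality \citep{Katsevich}, and a convexity proof for logconcave posteriors in fixed dimension \citep{Brunel}. These results do not apply to the irregular curves that BC allow.

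Our argument treats the curved family directly. We absorb the prior and the cumulant function into one lower bound, valid on the whole parameter space. This gives every tail the same form $e^{-r\|v\|/4}$, and a product of one-dimensional exponential integrals disposes of them all. The normalizing constant of the posterior needs no separate estimate, and the only probability inequality used is Markov's. Several ingredients are borrowed. The Taylor bound is Portnoy's. Extending a local bound along rays by convexity is a standard device \citep{HP}, used for posteriors by BC, Katsevich and Brunel. The division into three regions is adapted from BC. The simplification lies in the common treatment of the tails and in not passing through the ordinary family.

One point must be stated plainly. Theorem 4 of BC is false exactly as printed, so we cannot prove it in that form. Its proof uses two inequalities that do not follow from its hypotheses. We state them, in slightly weaker form, as Assumption C, and we show that neither can be omitted. Our theorem therefore covers every case in which the original argument is valid. We do not revisit the results of BC on posterior moments or on the rate of the maximum likelihood estimator.

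Section \ref{sec:exp} sets up the exponential family and Section \ref{sec:curved} states the main theorem. Section \ref{sec:examples} gives the two counterexamples. Appendix \ref{app:tech} contains the core argument, Appendix \ref{app:proofs} deduces the theorems from it, and Appendix \ref{app:examples} verifies the examples.

\medskip\noindent\textbf{Notation.} We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm, $\op{\cdot}$ for the operator norm, and $\phi_k(\cdot;m,V)$ for the $N(m,V)$ density on $\RR^k$. Also $x\wedge y=\min\{x,y\}$ and $\log_+x=\max\{\log x,0\}$. The model, the prior and the dimensions may change with $n$. Maps are measurable, and densities are extended by zero outside their domains.

\section{Exponential Family}\label{sec:exp}

Let $X_1,\dots,X_n$ be i.i.d.\ with density $f(\cdot;\theta_0)$, where
\[
f(x;\theta)=h(x)\exp\big(\ip{x}{\theta}-\psi(\theta)\big),\qquad \theta\in\Theta,
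\]
and $\Theta\subset\RR^d$ is open and convex. Put $\mu=\psi'(\theta_0)$, $F=\psi''(\theta_0)$, assumed invertible, and $J=F^{1/2}$. The score $\Delta_n=\sqrt n\,J^{-1}(\bar X-\mu)$ has mean zero and covariance $I_d$. For $u$ in $\mathcal U=\sqrt n\,J(\Theta-\theta_0)$ let $\theta_u=\theta_0+n^{-1/2}J^{-1}u$. The log-likelihood ratio of $\theta_u$ to $\theta_0$ equals $\ip{\Delta_n}{u}-\Lambda_n(u)$, where
\[
\Lambda_n(u)=n\{\psi(\theta_u)-\psi(\theta_0)-\ip{\mu}{\theta_u-\theta_0}\}
\]
is nonrandom, convex, and zero at the origin.

The following quantities are those of BC. Under $E_\theta$ let $X\sim f(\cdot;\theta)$ and $V=J^{-1}(X-E_\theta X)$. With suprema over $\|a\|=1$ and over $\theta\in\Theta$ such that $\|J(\theta-\theta_0)\|^2\le cd/n$, set
\begin{gather*}
B_{1n}(c)=\sup|E_\theta\ip{a}{V}^3|,\qquad B_{2n}(c)=\sup E_\theta\ip{a}{V}^4,\\
\lambda_n(c)=\frac16\Big(\sqrt{\frac{cd}{n}}\,B_{1n}(0)+\frac{cd}{n}\,B_{2n}(c)\Big),\qquad
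a_n=\sup\{c:\lambda_n(c)\le1/16\}.
\end{gather*}
Note that $\lambda_n$ is nondecreasing. The prior density $\pi$ may be improper.

\medskip\noindent\textbf{Assumption P($c_n$).} We have $\sup_\Theta\log[\pi(\theta)/\pi(\theta_0)]\le O(d)$. With $\delta_n=\sqrt{c_n\op{F^{-1}}d/n}$, there is $K_n$ such that $K_n\delta_n\to0$ and $|\log[\pi(\theta)/\pi(\theta_0)]|\le K_n\|\theta-\theta_0\|$ whenever $\|\theta-\theta_0\|\le\delta_n$.

\medskip
Since $\|\theta_u-\theta_0\|^2\le\op{F^{-1}}\|u\|^2/n$, this assumption implies
\begin{equation}\label{eq:flat}
\log[\pi(\theta_u)/\pi(\theta_0)]\to0\quad\text{uniformly on }\{u\in\mathcal U:\|u\|^2\le c_nd\}.
\end{equation}

\begin{theorem}\label{thm:flat}
Suppose that $\Theta$ contains the ball of radius $\sqrt{d\op{F^{-1}}/n}\,\log n$ around $\theta_0$. Suppose that for every fixed $c>0$ Assumption P($c$) holds and $d\lambda_n(c)\to0$. Then the posterior density $\pi_n^*$ of $u$ satisfies
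\[
\int|\pi_n^*(u)-\phi_d(u;\Delta_n,I_d)|\,du=o_p(1).
\]
\end{theorem}

This is Theorem 1 of BC. That theorem lists three growth conditions, for every fixed $c$:
\begin{equation}\label{eq:three}
\text{(i) } B_{1n}(c)\sqrt{d/n}\to0,\qquad\text{(ii) } d\lambda_n(c)\to0,\qquad\text{(iii) }\op{F^{-1}}d/n\to0.
\end{equation}
We need only the second.

\section{Curved Exponential Family}\label{sec:curved}

Now let $\theta=\theta(\eta)\in\Theta$, where $\eta\in\Psi\subset\RR^{d_1}$, $d_1\le d$, and $\theta_0=\theta(\eta_0)$. The local parameter is $\gamma=\sqrt n(\eta-\eta_0)\in\Gamma=\sqrt n(\Psi-\eta_0)$. Its image in $\mathcal U$ is
\[
u_\gamma=\sqrt n\,J\{\theta(\eta_0+\gamma/\sqrt n)-\theta_0\}.
\]
With $w(\gamma)=\log[\pi(\theta_{u_\gamma})/\pi(\theta_0)]$, the posterior density of $\gamma$ is $\pi_n^*=q/\int q$, where
\begin{equation}\label{eq:q}
q(\gamma)=\exp\{\ip{\Delta_n}{u_\gamma}-\Lambda_n(u_\gamma)+w(\gamma)\},\qquad\gamma\in\Gamma.
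\end{equation}
The assumptions involve a $d\times d_1$ matrix $G$ of rank $d_1$ and positive numbers $\varepsilon_0$ and $\dpr$. Write
\begin{gather*}
H=G'FG,\qquad b=\varepsilon_0/\op{J^{-1}},\qquad s=H^{-1}G'\sqrt n(\bar X-\mu),\\
N_n=\sqrt d+\Big\{\sqrt{\dpr}+\sqrt{d_1\op{H^{-1}}}+\sqrt{d_1\log(d_1+1/b)}\Big\}\max\{1,1/b\},\\
M_n=(1+2\op{JG})^2\op{H^{-1}}(d_1+\dpr).
\end{gather*}
The first three assumptions below are those of BC. The fourth is the correction.

\medskip\noindent\textbf{Assumption A.} For every fixed $\kappa$, the ball $\{\|\gamma\|\le\kappa N_n\}$ lies in $\Gamma$ for large $n$, and on this ball $J^{-1}u_\gamma=R_{1n}+(I+R_{2n})G\gamma$. The remainders may depend on $\gamma$, and uniformly on the ball
\[
\|R_{1n}\|\op{J}\{\sqrt d+\op{JG}N_n\}\to0,\qquad
\{\op{R_{2n}}\sqrt d+\op{JR_{2n}G}N_n\}\op{JG}N_n\to0.
\]

\noindent\textbf{Assumption B.} The number $\varepsilon_0$ is bounded away from zero, and $\|\theta(\eta)-\theta_0\|\ge\varepsilon_0\|\eta-\eta_0\|$ on $\Psi$.

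\medskip\noindent\textbf{Assumption P$'$.} $\sup_\Gamma w\le O(\dpr)$.

\medskip\noindent\textbf{Assumption C.} $d=O(b^2N_n^2)$ and $\log_+\det(H/b^2)=O(b^2N_n^2)$.

\begin{theorem}\label{thm:curved}
Let Assumptions A, B, P$'$ and C hold, and let $(1+2\op{JG})^2N_n^2/d=o(a_n)$. Suppose that for every fixed $c>0$ Assumption P($cM_n/d$) holds and $d_1\lambda_n(cM_n/d)\to0$. Then
\[
\int|\pi_n^*(\gamma)-\phi_{d_1}(\gamma;s,H^{-1})|\,d\gamma=o_p(1).
\]
\end{theorem}

Theorem 4 of BC is this statement with the three conditions \eqref{eq:three} in place of Assumption C.

\begin{remark}[The original proof uses Assumption C]
Let $\tilde N=N_n(1\wedge b)\le bN_n$. In the outermost region, the proof of Lemma C.1 of BC invokes $\sqrt{C_1d}\le\bar k\tilde N/10$ with $\bar k$ independent of $n$. This implies the first half of Assumption C. The same proof concludes by treating a bound of size $\exp\{-\bar k^2\tilde N^2/10+O(\tilde N^2)\}$ as negligible against $(\det H)^{-1/2}$, which requires $\log_+\det H=O(\tilde N^2)$. Since $d_1\log(1/b)\le\tilde N^2$, this implies the second half.
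\end{remark}

\begin{remark}[When Assumption C is automatic]
The definition of $N_n$ gives
\begin{equation}\label{eq:bN}
b^2N_n^2\ge b^2d+\dpr+d_1\log(d_1+1/b).
\end{equation}
So the first half holds if $\op{F^{-1}}=O(1)$, or if $d=O(d_1+\dpr)$. The second half holds if $\op{JG}$ is at most of the order of a fixed power of $d_1+1/b$. In particular, the printed theorem is correct as it stands when $\op{F^{-1}}$ and $\op{JG}$ are bounded. In general, our proof shows that Assumption C can be dropped if $b^{-1}\{d+\log_+\det(H/b^2)\}^{1/2}$ is added to the definition of $N_n$.
\end{remark}

\section{Two Gaussian Examples}\label{sec:examples}

Both examples are curves that are exactly linear except on one distant interval. They are discontinuous, which BC expressly permit. Let $X_i\sim N(b^2\theta,b^2I_d)$ with $\Theta=\RR^d$ and $\theta_0=0$, so that $J=bI_d$. Take $\pi\equiv1$, $\Psi=\RR$, $\eta_0=0$ and $d_1=\dpr=\varepsilon_0=1$. Let $e_1,e_2$ be the first two coordinate vectors. Given $b\le1\le\sigma$, $T>0$ and unit vectors $\omega_\gamma$, define the curve by
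\[
u_\gamma=\sigma\gamma e_1\quad\text{for }\gamma\notin[T,2T],\qquad
u_\gamma=2bT\omega_\gamma\quad\text{for }\gamma\in[T,2T].
\]
Then $JG=\sigma e_1$ and $H=\sigma^2$.

\subsection{A large information matrix}\label{ex:one}

Let $d=\lfloor\sqrt{(\log n)/7}\rfloor$, $b=1$, $\sigma=e^{3d^2}$, $T=d$ and $\omega_\gamma=e_2$. Here $b^2N_n^2\sim d$ and $\log\det(H/b^2)=6d^2$, so only the second half of Assumption C fails. The peak of the likelihood at the truth is too narrow to carry the posterior mass.

\subsection{A curve that visits many directions}\label{ex:two}

Let $d=\lfloor n^{1/3}\rfloor$, $b=d^{-1/2}$, $\sigma=1$ and $T=\sqrt d\log d$. Let $\omega_\gamma$ take the $2^d$ values in $\{\pm d^{-1/2}\}^d$ on subintervals of equal length. Here $b^2N_n^2\sim\frac12\log d$ and $\log\det(H/b^2)=\log d$, so only the first half of Assumption C fails. The data cannot distinguish the truth from the mixture over these directions.

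\begin{proposition}\label{prop:false}
Both examples satisfy \eqref{eq:three} and every hypothesis of Theorem \ref{thm:curved} other than Assumption C. In both, $\int|\pi_n^*(\gamma)-\phi_1(\gamma;s,H^{-1})|\,d\gamma\to2$ in probability.
\end{proposition}

\appendix
\section{Technical Results}\label{app:tech}

\begin{lemma}[Essentially in \citealp{Portnoy}]\label{lem:taylor}
If $u\in\mathcal U$ and $\|u\|^2\le cd$, then $|\Lambda_n(u)-\|u\|^2/2|\le\lambda_n(c)\|u\|^2$.
\end{lemma}

\begin{proof}
The function $t\mapsto\Lambda_n(tu)$ on $[0,1]$ vanishes at $0$ together with its first derivative. For $j\ge2$, its $j$th derivative is $n^{1-j/2}$ times the $j$th cumulant of $Y=\ip{u}{V}$ under $\theta_{tu}$. At $t=0$ the second cumulant is $\|u\|^2$, and $|EY^4-3(EY^2)^2|\le2EY^4$ for every $t$. Taylor's formula therefore bounds the error by $\|u\|^3B_{1n}(0)/(6\sqrt n)+\|u\|^4B_{2n}(c)/(12n)\le\lambda_n(c)\|u\|^2$.
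\end{proof}

In the next result $\gamma\mapsto u_\gamma$ is any nonrandom map from a set $\Gamma\subset\RR^{d_1}$ into $\mathcal U$, and $w$ and $q$ are as in \eqref{eq:q}.

\begin{proposition}\label{prop:core}
Let $D$ be a $d\times d_1$ matrix of rank $d_1$, and let $H=D'D$. Let $b>0$ and $p\ge0$ satisfy
\begin{equation}\label{eq:global}
\|u_\gamma\|\ge b\|\gamma\|\quad\text{and}\quad w(\gamma)\le p\qquad\text{for all }\gamma\in\Gamma,
\end{equation}
and put $\rho^2=4d+16p+\log_+\det(H/b^2)$. Suppose that for every fixed $c>0$:
\begin{itemize}
\item[(a)] the ball $\{b\|\gamma\|\le c\rho\}$ lies in $\Gamma$ for large $n$, and $\rho\|u_\gamma-D\gamma\|\to0$ uniformly on it;
\item[(b)] $w(\gamma)\to0$ uniformly on $\{\gamma\in\Gamma:\|u_\gamma\|^2\le c(d_1+p)\}$;
\item[(c)] $d_1\lambda_n(cd_1/d)\to0$, and $\lambda_n(c\rho^2/d)\le1/16$ for large $n$.
\end{itemize}
Then the $L^1$ distance between $q/\int q$ and $\phi_{d_1}(\cdot;H^{-1}D'\Delta_n,H^{-1})$ is $o_p(1)$.
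\end{proposition}

\begin{proof}
Let $g(\gamma)=\exp\{\ip{\Delta_n}{D\gamma}-\|D\gamma\|^2/2\}$ and $\xi=H^{-1/2}D'\Delta_n$. The normal density in the statement is $g/\int g$, and
\begin{equation}\label{eq:intg}
\int g=(2\pi)^{d_1/2}e^{\|\xi\|^2/2}(\det H)^{-1/2}\ge2^{d_1}(\det H)^{-1/2}.
\end{equation}
Fix $L\ge8$, and put $r_1=L\sqrt{d_1}$ and $r_2=L\rho\ge2r_1$. Since $E\|\xi\|^2=d_1$ and $E\|\Delta_n\|^2=d$, the event
\[
\mathcal E=\{\|\xi\|\le r_1/16,\ \|\Delta_n\|\le r_2/16\}
\]
has probability at least $1-320/L^2$. We work on $\mathcal E$, where $\ip{\Delta_n}{D\gamma}\le r_1\|D\gamma\|/16$ for all $\gamma$. Throughout, $n$ is large, and each $o(1)$ is uniform in $\gamma$ and over $\mathcal E$.

\smallskip\noindent\emph{Step 1: a global lower bound.} We claim that on all of $\Gamma$
\begin{equation}\label{eq:lower}
\Lambda_n(u_\gamma)-w(\gamma)\ge\tfrac38\|u_\gamma\|(\|u_\gamma\|\wedge r_2)-o(1).
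\end{equation}
Lemma \ref{lem:taylor} and (c) give $\Lambda_n(u)\ge\frac7{16}\|u\|^2$ for $\|u\|\le r_2$. By convexity $\Lambda_n(u)/\|u\|$ is nondecreasing along rays, so $\Lambda_n(u)\ge\frac7{16}\|u\|(\|u\|\wedge r_2)$ on all of $\mathcal U$. If $\|u_\gamma\|^2\le16p$, then $w(\gamma)=o(1)$ by (b). Otherwise $w(\gamma)\le p\le\frac1{16}\|u_\gamma\|(\|u_\gamma\|\wedge r_2)$, because $r_2^2\ge16p$. This proves \eqref{eq:lower}.

\smallskip\noindent\emph{Step 2: a pointwise bound.} Let $S_1=\{\|D\gamma\|\le r_1\}$ and $S_2=\{b\|\gamma\|\le r_2\}$. On the sphere $b\|\gamma\|=\rho$, (a) and \eqref{eq:global} give $\|D\gamma\|\ge\rho-o(1)\ge\rho/2$. By homogeneity $b\|\gamma\|\le2\|D\gamma\|$ everywhere, so $S_1\subset S_2\subset\Gamma$. On $S_2$, (a) and $\|\Delta_n\|\le L\rho/16$ give
\[
\|u_\gamma\|=\|D\gamma\|+o(1/\rho),\qquad\ip{\Delta_n}{u_\gamma}=\ip{\Delta_n}{D\gamma}+o(1).
\]
On $S_1$ it follows that $\|u_\gamma\|^2=\|D\gamma\|^2+o(1)\le2L^2d_1$. Lemma \ref{lem:taylor}, (b) and (c) then give $q=(1+o(1))g$ there.

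On $S_2\setminus S_1$ we have $\|u_\gamma\|=(1+o(1))\|D\gamma\|$ and $\|u_\gamma\|\wedge r_2\ge(1-o(1))r_1$. On $\Gamma\setminus S_2$ we have $\|u_\gamma\|\ge b\|\gamma\|>r_2$. Hence, using \eqref{eq:lower} for the first two lines,
\begin{align*}
\log q&\le(\tfrac1{16}-\tfrac38+o(1))\,r_1\|D\gamma\|\le-r_1\|D\gamma\|/4&&\text{on }S_2\setminus S_1,\\
\log q&\le(\tfrac1{16}-\tfrac38+o(1))\,r_2\|u_\gamma\|\le-r_2b\|\gamma\|/4&&\text{on }\Gamma\setminus S_2,\\
\log g&\le(\tfrac1{16}-\tfrac12)\,r_1\|D\gamma\|\le-r_1\|D\gamma\|/4&&\text{off }S_1.
\end{align*}
Since $|q-g|\le\max\{q,g\}$, we obtain on all of $\RR^{d_1}$
\begin{equation}\label{eq:pointwise}
|q-g|\le o(1)\,g+e^{-r_1\|D\gamma\|/4}\,1\{\|D\gamma\|>r_1\}+e^{-r_2b\|\gamma\|/4}\,1\{b\|\gamma\|>r_2\}.
\end{equation}

\noindent\emph{Step 3: one integral.} If $v\in\RR^{d_1}$ and $\|v\|>r\ge8\sqrt{d_1}$, then $r\|v\|/4\ge r^2/8+\sqrt{d_1}\|v\|\ge r^2/8+\sum_j|v_j|$. Therefore
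\[
\int_{\|v\|>r}e^{-r\|v\|/4}\,dv\le2^{d_1}e^{-r^2/8}.
\]
Apply this to the two tails in \eqref{eq:pointwise}, with $v=H^{1/2}\gamma$ and $v=b\gamma$, and divide by \eqref{eq:intg}:
\[
\frac{\int|q-g|}{\int g}\le o(1)+e^{-r_1^2/8}+\det(H/b^2)^{1/2}e^{-r_2^2/8}\le o(1)+2e^{-L^2/8}.
\]
The last inequality uses $\det(H/b^2)\le e^{\rho^2}$, $\rho^2\ge4$ and $L\ge8$. In particular $0<\int q<\infty$, and the triangle inequality gives
\[
\int\Big|\frac q{\int q}-\frac g{\int g}\Big|\le\frac{|\int q-\int g|+\int|q-g|}{\int g}\le o(1)+4e^{-L^2/8}
\]
on $\mathcal E$. Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Proofs of Results in Sections \ref{sec:exp} and \ref{sec:curved}}\label{app:proofs}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Apply Proposition \ref{prop:core} with $d_1=d$, $\Gamma=\mathcal U$, $u_\gamma=\gamma$, $D=I_d$, $b=1$ and $p=O(d)$, so that $\rho^2=O(d)$. Condition (a) holds because $\mathcal U$ contains the ball of radius $\sqrt d\log n$ around zero. Condition (b) follows from \eqref{eq:flat}, and (c) from $d\lambda_n(c)\to0$.
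\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curved}]
Apply Proposition \ref{prop:core} with $D=JG$ and $p=O(\dpr)$. Then $H^{-1}D'\Delta_n=s$, and Assumptions B and P$'$ give \eqref{eq:global}. Since $\op{D}^2\op{H^{-1}}\ge1$, we have $M_n\ge d_1+\dpr$ and $\op{D}N_n\ge1$. The first of these facts, with \eqref{eq:flat} and $d_1\lambda_n(cM_n/d)\to0$, gives (b) and the first half of (c).

Next, $u_\gamma-D\gamma=JR_{1n}+JR_{2n}G\gamma$, so Assumption A gives
\begin{equation}\label{eq:lin}
\op{D}N_n\sup_{\|\gamma\|\le\kappa N_n}\|u_\gamma-D\gamma\|\to0\qquad\text{for every fixed }\kappa.
\end{equation}
At a point with $\|\gamma\|=N_n$, this and \eqref{eq:global} yield $bN_n\le\|u_\gamma\|\le\op{D}N_n+o(1)$. With Assumption C and \eqref{eq:bN} we conclude that
\[
\rho=O(bN_n)\quad\text{and}\quad\rho=O(\op{D}N_n).
\]
By the first relation, the ball in (a) lies in a ball of Assumption A. By the second, \eqref{eq:lin} gives the convergence in (a). The second relation also gives $\rho^2/d=o(a_n)$, which implies the remaining half of (c).
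\end{proof}

\section{Proof of the Result in Section \ref{sec:examples}}\label{app:examples}

\begin{proof}[Proof of Proposition \ref{prop:false}]
In Section \ref{ex:one} we have $N_n^2\sim d$ and $n\ge e^{7d^2}$. In Section \ref{ex:two} we have $N_n^2\sim\frac12d\log d$ and $n\ge d^3$. So in both cases
\[
N_n=o(T),\qquad\sigma^2N_n^2=o(n),\qquad d^2=o(n),\qquad\op{F^{-1}}\le d.
\]
The first relation gives Assumption A with zero remainders. Assumption B holds because $\|u_\gamma\|\ge b|\gamma|$, and the prior conditions are trivial. For Gaussian data $B_{1n}=0$ and $B_{2n}=3$, so $\lambda_n(c)=cd/(2n)$ and $a_n=n/(8d)$. Also $M_n\le18$. The other three relations now give \eqref{eq:three} and the growth conditions of Theorem \ref{thm:curved}.

Here $\Delta_n\sim N(0,I_d)$ and $\Lambda_n(u)=\|u\|^2/2$. The integral of $q$ outside $[T,2T]$ is at most $\sqrt{2\pi}\,e^{\ip{\Delta_n}{e_1}^2/2}/\sigma=O_p(1/\sigma)$. Its integral over $[T,2T]$ is $TW$, where
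\[
W=\frac1T\int_T^{2T}e^{t\ip{\Delta_n}{\omega_\gamma}-t^2/2}\,d\gamma,\qquad t=2bT.
\]
In the first example $\sigma TW=d\exp\{d^2+2d\ip{\Delta_n}{e_2}\}\to\infty$ in probability. In the second, $t=2\log d$ and $EW=1$. The second moment computation familiar from minimax testing \citep{IS} gives
\[
EW^2=4^{-d}\sum_{\omega,\omega'}e^{t^2\ip{\omega}{\omega'}}=\cosh(t^2/d)^d\le e^{t^4/(2d)}\to1.
\]
Thus $W\to1$, and again $\sigma TW\to\infty$, in probability.

In both examples, then, the posterior probability of $[T,2T]$ tends to one in probability. Its probability under $N(s,H^{-1})=N(\ip{\Delta_n}{e_1}/\sigma,\sigma^{-2})$ tends to zero in probability, because $\sigma T\to\infty$.
\end{proof}

\end{document}
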